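\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OOO}{\mathcal O}
\newcommand{\CCC}{\mathcal C}
\newcommand{\PPP}{\mathcal P}
\newcommand{\QQQ}{\mathcal Q}
\newcommand{\XXX}{\mathcal X}
\newcommand{\lie}{\mathfrak g}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\fBr}{\widehat{\operatorname{Br}}}
\newcommand{\fG}{\widehat G}

\begin{document}
\title[Rational curves and the height of $K3$ surfaces]
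{On infinitesimal motions of rational curves and the height of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the infinitesimal order to which a rational curve can move on a $K3$
surface of finite height, uniformly in the degree of the curve. For elliptic $K3$
surfaces with a section and a multiplicative fiber, we show that the maximal order
determines the height.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The ground field $k$ is algebraically closed of characteristic $p>0$.
The formal Brauer group $\fBr_X$ of a $K3$ surface $X$ is a one-dimensional formal
group, whose height $h(X)$ is one of $1,\dots,10,\infty$ \cite{Artin, AM}.
The value $\infty$ occurs exactly when $X$ is \emph{supersingular}, that is, has Picard
number $22$ \cite{Charles, KMP, MP, Maulik}. In that case the N\'eron-Severi lattice has
discriminant $-p^{2\sigma}$, where $\sigma\le 10$ is the Artin invariant.

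A uniruled $K3$ surface is supersingular. Artin, Rudakov, Shafarevich and Shioda
conjectured that, conversely, supersingular $K3$ surfaces are unirational.
This was proved for $p=2$ in~\cite{RS}, and for odd $p$ and $\sigma\le 2$
in~\cite{Shioda} by means of Kummer surfaces. For $p=2$ and $\sigma\le2$, Shimada and
Zhang~\cite{SZ} showed that Schr\"oer's Kummer type construction~\cite{Sch}, which starts
from a product of rational curves, gives all the surfaces. The argument of~\cite{Liedtke}
for $p\ge5$ has a gap~\cite{BL2}. The best result at present is due to Zou.
\begin{theorem}[\cite{Zou}]\label{thm:Zou}
Supersingular $K3$ surfaces with $\sigma\le 9$ are unirational.
\end{theorem}

These results say that rational curves detect whether $h(X)$ is infinite.
We show that their infinitesimal deformations detect the value of $h(X)$.

\begin{definition}\label{def:motion}
Let $S\to B$ be a morphism from a smooth projective surface to a smooth curve with general
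fiber $\P^1$. Let $t$ be a local parameter at a point of $B$, let $Z$ be the fiber over this
point, and let $Z_N\subset S$ be the subscheme $NZ$. A \emph{motion of order $N$} on a smooth
surface $X$ is a morphism $f:Z_N\to X$, for some such $S$ and $Z$.
For $0<m<N$, we say that $f$ has \emph{displacement $m$} if there are a smooth point $a$ of the
scheme $Z$ and regular parameters $x,y$ at $f(a)$ such that $f^*x$ restricts to a local
parameter of $Z$ at $a$, and
$$
f^*y=t^m\cdot(\textrm{a unit})\quad\textrm{in }\OOO_{Z_N,a}.
$$
\end{definition}
For example, let $f:\P^1\times\Spec k[t]/(t^N)\to X$ be a deformation of the normalization of a
rational curve $C\subset X$. If $f$ factors through $C$ modulo $t^m$ but not modulo $t^{m+1}$,
then $f$ has displacement $m$. The definition also allows trees of rational curves, and it puts
no restriction on their degree.

On a $K3$ surface a displacement is always divisible by $p$, as we shall see. We write $N(X)$ for
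the supremum of the orders of the motions on $X$ with displacement $p$, and put $N(X):=p$ if there
are none. Our main result reads as follows.
\begin{theorem}\label{thm:main}
Let $X$ be a $K3$ surface of height $h$.

{\rm (1)} Suppose that $X$ carries a motion of order $N$ with displacement $m$, and let $q$ be
the largest power of $p$ dividing $m$. Then $q>1$ and $N<mq^{h}$.

{\rm (2)} Suppose that $X$ has an elliptic fibration with a section and a fiber of multiplicative
type. Then, for every power $q>1$ of $p$ and every integer $N$ with $q<N\le q^h$, there is a motion
on $X$ of order $N$ with displacement $q$.

In particular, a surface as in {\rm (2)} satisfies
$$
h(X)=\lfloor\, \log_p N(X)\,\rfloor ,
$$
where both sides are allowed to be $\infty$.
\end{theorem}

Separable uniruledness is detected by the first order deformations of a single rational curve.
A $K3$ surface is never separably uniruled, but Theorem~\ref{thm:main} provides a substitute of
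finite order.
\begin{corollary}\label{cor:criterion}
A $K3$ surface that carries one motion of order $p^{11}$ with displacement $p$ is supersingular.
A $K3$ surface as in Theorem~\ref{thm:main}\,{\rm (2)} is unirational if and only if it carries such
a motion.
\end{corollary}

The upper bound is a special case of a theorem on arbitrary surfaces.
\begin{theorem}\label{thm:bound}
Let $X$ be a smooth projective surface, and let $e$ be a positive integer such that no non-zero
regular $2$-form on $X$ vanishes to order $\ge e$ at a point. Let $m$ and $n$ be positive integers
such that
$$
m\cdot H^2(X,W_n\OOO_X)\ne0 .
$$
Then the order of a motion on $X$ with displacement $m$ is at most $emp^{n-1}$.
It is less than $emp^{n-1}$ if $p$ divides $m$.
\end{theorem}
Thus, if motions with a fixed displacement $m$ exist to every order, possibly along different
curves, then $m$ annihilates $H^2(X,W\OOO_X)$.

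\medskip
Let us indicate how the two bounds are obtained.
Near the point $a$, a motion extends to a map of surface germs of degree $m$. We pull back along
this map the product of a local cohomology class of $W_n\OOO_X$ and a global de Rham-Witt $2$-form.
Its residue is multiplied by $m$, and we can arrange that the result is non-zero. If $N$ is large,
however, the same residue can be computed on $Z_N$, where it vanishes because $H^1(Z,\OOO_Z)=0$.
For the lower bound, we twist the elliptic fibration by the universal $q$-torsion point of
$\fBr_X$, which lives over $k[t]/(t^{q^h})$. We join $q$ copies of the zero section by a chain that
winds around the multiplicative fiber. This tree extends to the twist, and multiplication by $q$
brings it back to $X$.

\medskip
Several ingredients come from earlier work. Theorem~\ref{thm:bound} is a finite order form of the
trace argument showing that the Witt vector cohomology of a unirational variety is
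torsion; see~\cite{Nygaard}. Related obstructions for infinitesimal zero-cycles were studied by
Stienstra~\cite{Stienstra}. Twists by the formal Brauer group go back to Artin~\cite{Artin}; see
also~\cite{BL1, Liedtke}. The idea of moving rational curves by pushing down multisections of such
twists under multiplication by $p$ is Zou's, and the case $h=\infty$ of
Theorem~\ref{thm:main}\,(2) is a variant of the construction in~\cite{Zou}. Chains winding around a
nodal fiber appear in Bryan and Leung~\cite{BrL}, and we deform unramified trees as Bogomolov,
Hassett and Tschinkel do in~\cite{BHT}.

We do not settle the unirationality conjecture in the remaining case of odd $p$ and $\sigma=10$;
see Remark~\ref{rem:ten}.

\medskip
The facts that we need on the de Rham-Witt complex are gathered in~\S\ref{sec:dRW}, and
Theorem~\ref{thm:bound} is proved in~\S\ref{sec:bound}. The twists are described
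in~\S\ref{sec:twist} and the tree in~\S\ref{sec:tree}. We put these together in~\S\ref{sec:proof}.

\section{Preliminaries on the de Rham-Witt complex}\label{sec:dRW}
We put $W_n:=W_n(k)$. For a $k$-scheme $Y$, let $W_n\Omega_Y^\bullet$ be the de Rham-Witt
complex~\cite[Chapter I]{Illusie}. It is functorial in $Y$, and carries operators $F$ and $V$ with
\begin{equation}\label{eq:rel}
\begin{gathered}
VF=p,\qquad Vd=p\,dV,\qquad \alpha\cdot V\beta=V(F\alpha\cdot\beta),\\
F[x]=[x]^p,\qquad F\dlog[x]=\dlog[x].
\end{gathered}
\end{equation}
Here $[x]$ is the Teichm\"uller representative of $x$. The sheaves $W_n\Omega^i_Y$ are
quasi-coherent over $W_n\OOO_Y$ and are compatible with \'etale localization.
If $Y'\subset Y$ is a closed subscheme with ideal $I$, then the universal property of the complex
shows that $W_n\Omega^\bullet_{Y'}$ is the quotient of $W_n\Omega^\bullet_Y$ by the ideal generated by
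the elements $\alpha$ and $d\alpha$ with $\alpha\in W_n(I)$.

If $Y$ is smooth, then the kernel of $W_{s+1}\Omega^i_Y\to W_s\Omega^i_Y$ is
$V^s\Omega^i_Y+dV^s\Omega_Y^{i-1}$, and it has the structure of a locally free
module~\cite[I.3.2, I.3.9]{Illusie}. In particular, a section of $W_n\Omega^i_Y$ that vanishes on a
dense open subset is zero.

In the rest of this section, $Y$ is a smooth projective surface. We use the following case of
Ekedahl's duality theorem~\cite{Ekedahl}.
\begin{proposition}\label{prop:duality}
The $W_n$-module $H^2(Y,W_n\Omega_Y^2)$ is free of rank $1$, and the product
$$
H^2(Y,W_n\OOO_Y)\times H^0(Y,W_n\Omega_Y^2)\to H^2(Y,W_n\Omega_Y^2)
$$
is a perfect pairing.
\end{proposition}
The cokernel of $d:H^2(Y,W_n\Omega^1_Y)\to H^2(Y,W_n\Omega^2_Y)$ is the crystalline cohomology group
$H^4(Y/W_n)\cong W_n$. By Proposition~\ref{prop:duality}, this map $d$ is therefore zero.

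Let $b\in Y$ be a closed point, and let $x,y$ be regular parameters of the local ring at $b$ or of
its henselization. If $M$ denotes the module of sections of $W_n\Omega^i_Y$ over this ring, then
\begin{equation}\label{eq:cech}
H^2_b(W_n\Omega_Y^i)=M_{[xy]}/(M_{[x]}+M_{[y]}).
\end{equation}
For a local cohomology class $\xi$, we denote by $\bar\xi$ its image in the cohomology of $Y$. Let
$$
\delta(x,y)\in H^2_b(W_n\Omega^2_Y)
$$
be the class of $\dlog[x]\dlog[y]$. We call an element of $H^2_b(W_n\Omega^2_Y)$ \emph{negligible} if
it is a finite sum of classes $F^rd\eta$ with $r\ge0$ and $\eta\in H^2_b(W_{n+r}\Omega^1_Y)$.

\begin{lemma}\label{lem:residue}
{\rm (1)} The image of $\delta(x,y)$ generates $H^2(Y,W_n\Omega^2_Y)$, and the image of a negligible
class is zero.

{\rm (2)} Every element of $H^2_b(W_n\Omega^2_Y)$ is the sum of a negligible class and a class
$c\,\delta(x,y)$ with $c\in W_n$.
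\end{lemma}
\begin{proof}
The image of $\delta(x,y)$ in $H^2(Y,\Omega_Y^2)$ is non-zero, because $dx\,dy/xy$ has non-zero
residue. Hence its image in $H^2(Y,W_n\Omega^2_Y)\cong W_n$ is not divisible by $p$. The second half
of (1) holds because $d$ vanishes on $H^2(Y,W_{n+r}\Omega^1_Y)$.

For (2), we may by \'etale excision replace $(Y,b)$ with the origin of $\A^2$.
Put $\Lambda:=\dlog[x]\dlog[y]$. The group of Witt $2$-forms of $k[x^{\pm1},y^{\pm1}]$ of level $n$
is generated by exact forms and by the forms
$$
V^s([cx^iy^j]\Lambda)\qquad(c\in k,\;\; i,j\in\mathbb Z,\;\; 0\le s<n).
$$
If $i=j=0$, this form is $V^s[c]\cdot\Lambda$. Otherwise write $(i,j)=p^r(i',j')$, where by symmetry
we may assume $p\nmid i'$. Then
$$
[cx^iy^j]\Lambda=F^rd\eta,\qquad \eta:=\frac1{i'}\,[c^{1/p^r}x^{i'}y^{j'}]\dlog[y].
$$
By~\eqref{eq:rel}, the form $V^sF^rd\eta$ equals $p^sF^{r-s}d\eta$ if $r\ge s$, and
$p^s\,dV^{s-r}\eta$ if $r<s$. Its class is negligible in both cases.
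\end{proof}

\begin{lemma}\label{lem:onto}
Suppose that no non-zero regular $2$-form on $Y$ vanishes to order $\ge e$ at $b$. Then every element
of $H^2(Y,W_n\OOO_Y)$ is the image of the class of a fraction $\alpha/[xy]^e$ with
$\alpha\in W_n\OOO_{Y,b}$.
\end{lemma}
\begin{proof}
For $n=1$, the map in question is Serre dual to the restriction map
$H^0(Y,\Omega^2_Y)\to\Omega^2_{Y,b}/(x^e,y^e)$, which is injective by assumption. In general,
$H^2(Y,W_n\OOO_Y)$ is filtered by the images of the maps $V^s$, and the graded pieces are quotients
of $H^2(Y,\OOO_Y)$. It remains to observe that $V^s[z/(xy)^e]$ belongs to
$[xy]^{-e}W_n\OOO_{Y,b}$ for every $z\in\OOO_{Y,b}$.
\end{proof}

\section{An upper bound for the order of a motion}\label{sec:bound}
Let $S$, $Z$ and $t$ be as in Definition~\ref{def:motion}, and fix positive integers $l$ and $n$.
On a neighborhood of $Z$ where $t$ is an equation of $Z$, we define
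$$
\PPP:=[t]^{-l}W_n\OOO_S\,/\,W_n\OOO_S,\qquad
\QQQ:=(W_n\Omega^2_S)_{[t]}\,/\,W_n\Omega_S^2 .
$$
Both sheaves are supported on $Z$, and we regard them as sheaves on $S$. If
$j:S\setminus Z\to S$ is the inclusion, we have an exact sequence
\begin{equation}\label{eq:Q}
0\to W_n\Omega^2_S\to j_*W_n\Omega^2_{S\setminus Z}\to\QQQ\to0 .
\end{equation}

\begin{lemma}\label{lem:P}
We have $H^1(S,\PPP)=0$.
\end{lemma}
\begin{proof}
The sections of $[t]^{-l}W_n\OOO_S$ are the Witt vectors $(z_0,\dots,z_{n-1})$ with
$z_s\in t^{-lp^s}\OOO_S$. So $\PPP$ is filtered by sheaves of abelian groups with graded pieces
isomorphic to $\OOO_{Z_r}$, where $r=l,lp,\dots,lp^{n-1}$. Since $S$ is obtained from a $\P^1$-bundle
over $B$ by blowing up points, $H^1(Z_r,\OOO_{Z_r})=0$ for all $r$.
\end{proof}

The next lemma is the place where the order of the motion enters.
\begin{lemma}\label{lem:mu}
Suppose that $N>lp^{n-1}$, or that $N=lp^{n-1}$ and $p\mid l$. Let $\theta$ be a global section of
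$W_n\Omega^2_{Z_N}$. Then multiplication by local lifts of $\theta$ to $W_n\Omega^2_S$ gives a
well-defined $W_n\OOO_S$-linear map
$$
\mu_\theta:\PPP\to\QQQ .
$$
\end{lemma}
\begin{proof}
Two lifts differ by an element of the ideal generated by $\alpha$ and $d\alpha$, where
$\alpha=V^s[t^Nz]$ with $z\in\OOO_S$ and $0\le s<n$. We must show that $[t]^{-l}\alpha$ and
$[t]^{-l}d\alpha$ are regular. The first of them is $V^s[t^{N-lp^s}z]$, and it is regular because
$N\ge lp^s$. For the second, \eqref{eq:rel} gives
$$
[t]^{-l}d\alpha=d([t]^{-l}\alpha)+V^s\bigl(l\,[t^{N-lp^s}z]\dlog[t]\bigr).
$$
If $N>lp^s$, the last term is regular, since $[t]\dlog[t]=d[t]$. If $N=lp^s$, then $s=n-1$ and
$p\mid l$. The argument of $V^s$ is then a multiple of $p$ in a complex of level $1$, and hence is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $f:Z_N\to X$ be a motion with displacement $m$, let $a,x,y$ be as in
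Definition~\ref{def:motion}, and put $b:=f(a)$ and $l:=em$. Assume that the theorem fails for $f$.
Then $N$ satisfies the hypothesis of Lemma~\ref{lem:mu}.

By Lemma~\ref{lem:onto}, there is a class $\xi\in H^2_b(W_n\OOO_X)$, represented by a fraction
$\alpha/[xy]^e$, such that $m\bar\xi\ne0$. By Proposition~\ref{prop:duality}, there is a form
$\omega\in H^0(X,W_n\Omega_X^2)$ with $m\bar\xi\omega\ne0$. Lemma~\ref{lem:residue} allows us to write
\begin{equation}\label{eq:xiomega}
\xi\omega=c\,\delta(x,y)+(\textrm{a negligible class}),\qquad c\in W_n,\quad mc\ne0 .
\end{equation}

Let $A$ be the henselization of $\OOO_{S,a}$. As $X$ is smooth, there is a morphism
$g:\Spec A\to X$ that agrees with $f$ modulo $t^N$. Put $u:=g^*x$. Then $u,t$ are regular parameters
of $A$, and $g^*y=t^mw$ with $w\in A^\times$, because $N>m$. The closed point is thus the only point
over $b$, and $g$ induces maps $g^*$ on local cohomology. They commute with $F$ and $d$, so they
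preserve negligible classes. We have
$$
g^*(\dlog[x]\dlog[y])=m\dlog[u]\dlog[t]+\dlog[u]\dlog[w].
$$
The last term has no pole along $t=0$, so~\eqref{eq:cech} gives
$g^*\delta(x,y)=m\,\delta(u,t)$. By~\eqref{eq:xiomega} and Lemma~\ref{lem:residue}\,(1) for $S$, we
conclude that
\begin{equation}\label{eq:nonzero}
\overline{g^*(\xi\omega)}\ne0\quad\textrm{in }H^2(S,W_n\Omega^2_S).
\end{equation}

Now put $\theta:=f^*\omega\in H^0(Z_N,W_n\Omega^2_{Z_N})$. The map $\mu_\theta$ and the connecting
homomorphisms of~\eqref{eq:Q} give a commutative diagram
$$
\begin{array}{ccccc}
H^1_a(\PPP)&\longrightarrow&H^1_a(\QQQ)&\longrightarrow&H^2_a(W_n\Omega^2_S)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
H^1(S,\PPP)&\longrightarrow&H^1(S,\QQQ)&\longrightarrow&H^2(S,W_n\Omega^2_S).
\end{array}
$$
The fraction $g^*(\alpha/[xy]^e)=[t]^{-l}\,g^*\alpha/[uw]^e$ is a section of $\PPP$ over the punctured
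spectrum of $A$, and so defines a class $\zeta\in H^1_a(\PPP)$. Since $g^*\omega$ is a lift of
$\theta$ over $A$, the top row sends $\zeta$ to $\pm g^*(\xi\omega)$. But the lower left group is zero
by Lemma~\ref{lem:P}. This contradicts~\eqref{eq:nonzero}.
\end{proof}

\section{Infinitesimal twists of an elliptic $K3$ surface}\label{sec:twist}
In this section and the next, $\pi:X\to\P^1$ is an elliptic $K3$ surface of height $h$ with a zero
section $O$, and $E:=\pi^{-1}(0)$ is a fiber of type $\mathrm I_\nu$ with $\nu\ge1$. We choose the
coordinate on $\P^1$ so that $\pi^{-1}(\infty)$ is smooth. We fix a power $q>1$ of $p$ and an integer
$N$ with $q<N\le q^h$, and put $R:=k[t]/(t^N)$.

Let $G\subset X$ be the smooth locus of $\pi$. It is a commutative group scheme over $\P^1$, with Lie
algebra $\lie\cong R^1\pi_*\OOO_X\cong\OOO_{\P^1}(-2)$. For an open subset $U\subset\P^1$, we put
$$
\fG(U):=\ker\,\bigl(G(U\otimes R)\to G(U)\bigr).
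$$
The powers of $t$ define a finite filtration of the sheaf $\fG$ with graded pieces $\lie$. The
identity component of $G$ represents $\operatorname{Pic}^0_{X/\P^1}$ \cite[\S9.5]{BLR}, so that
$\fG=R^1\pi_*(1+t\,\OOO_{X\otimes R})$. The Leray spectral sequence therefore gives the well-known
isomorphism
\begin{equation}\label{eq:Br}
\fBr_X(R)=H^2(X,1+t\,\OOO_{X\otimes R})\cong H^1(\P^1,\fG),
\end{equation}
which is compatible with reduction modulo powers of $t$. The right-hand side is computed by the
affine covering
$$
U_1:=\P^1\setminus\{\infty\},\qquad U_2:=\{\,v\in\P^1\mid \pi^{-1}(v)\textrm{ is smooth}\,\}.
$$
Note that $0\in U_1$ and $0\notin U_2$. We put $U_{12}:=U_1\cap U_2$.

\begin{lemma}\label{lem:cocycle}
There are $\tau\in\fG(U_{12})$ and $\beta_i\in\fG(U_i)$ for $i=1,2$ with the following properties.
\begin{itemize}
\item[(i)] The class of $\tau\bmod t^2$ in $H^1(\P^1,\lie)$ is non-zero.
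\item[(ii)] $q\tau=\beta_1-\beta_2$.
\item[(iii)] $\beta_1\equiv\beta_2\equiv0\bmod t^q$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a coordinate $T$ on $\fBr_X$. Multiplication by $q$ is a power series in $T$ of order $q^h$,
and is zero if $h=\infty$. Hence the point $T=t$ of $\fBr_X(R)$ is killed by $q$. A cocycle $\tau$
representing it under~\eqref{eq:Br} satisfies (i), and satisfies (ii) for suitable $\beta_i$.

Multiplication by $q$ on a one-dimensional formal group in characteristic $p$ has no terms of degree
less than $q$. Thus $q\tau\equiv0\bmod t^q$, and $\beta_1,\beta_2$ glue modulo $t^q$ to a global
section. This section is zero, because $H^0(\P^1,\lie)=0$.
\end{proof}

We glue the schemes $\XXX_i:=\pi^{-1}(U_i)\otimes R$ over $U_{12}$ by identifying a point $P_1$ of
$\XXX_1$ with the point $P_2=P_1+\tau$ of $\XXX_2$. The result is a deformation $\XXX$ of $X$ over $R$,
with a morphism $\XXX\to\P^1\otimes R$. Let $\XXX^\circ\subset\XXX$ be the open subscheme with
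underlying space $G$. By (ii) we have $qP_1+\beta_1=qP_2+\beta_2$. Hence the formula
\begin{equation}\label{eq:Phi}
\Phi(P_i):=qP_i+\beta_i
\end{equation}
defines a morphism $\Phi:\XXX^\circ\to X$.

\begin{lemma}\label{lem:L}
The invertible sheaf $L:=\OOO_X(qO+(q+1)E)$ extends to $\XXX$.
\end{lemma}
\begin{proof}
The sheaf $\OOO_X(E)$ comes from $\P^1$, so it extends. Let $D_i$ be the relative Cartier divisor on
$\XXX_i$ formed by $q-1$ copies of the zero section and one copy of the section $-\beta_i$. It has
degree $q$ and sum $-\beta_i$ on the fibers, and it reduces to $qO$. Over $U_{12}$, the gluing turns
$D_1$ into a divisor of degree $q$ with sum $-\beta_1+q\tau=-\beta_2$. By Abel's theorem for elliptic
curves, $\OOO(D_1)$ and $\OOO(D_2)$ differ there by an invertible sheaf on $U_{12}\otimes R$ that is
trivial modulo $t$. Since $U_{12}$ is affine, they are isomorphic by an isomorphism reducing to the
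identity. So they glue to an extension of $\OOO_X(qO)$.
\end{proof}

\section{A tree of rational curves}\label{sec:tree}
The universal covering of the polygon $E$ is an infinite chain of projective lines. Take
$(q+1)\nu$ consecutive components of it. This finite chain has $q+1$ points over $O\cap E$, and all of
them are smooth points. At each of $q$ of these points we attach a copy of $O$. We obtain a
connected nodal curve $C$ of arithmetic genus $0$ and a morphism
$$
\gamma:C\to X,\qquad \gamma_*C=qO+(q+1)E .
$$
At every node of $C$, the two branches are mapped to smooth transversal branches in $X$. Therefore
$\gamma$ is unramified.

\begin{proposition}\label{prop:tree}
There are a flat deformation $\CCC_R$ of $C$ over $R$ and an $R$-morphism
$\gamma_R:\CCC_R\to\XXX$ that extends $\gamma$.
\end{proposition}
\begin{proof}
Let $\Spf\Gamma$, with $\Gamma\cong k[[t_1,\dots,t_{20}]]$, be the base of the universal deformation of
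$X$ over $k$. The locus over which $L$ extends is defined by one equation $\lambda\in\Gamma$. The linear
part of $\lambda$ is the cup product $H^1(X,T_X)\to H^2(X,\OOO_X)$ with
$c_1(L)\in H^1(X,\Omega^1_X)$; see~\cite{Deligne}. The degree of $L$ on $O$ is $1-q$, which is prime to
$p$. So $c_1(L)\ne0$, and by Serre duality the linear part of $\lambda$ is non-zero.

\'Etale locally, $\gamma$ embeds $C$ as a Cartier divisor. Its normal sheaf is thus invertible, and by
adjunction it is the dualizing sheaf $\omega_C$. Relative to a given deformation of $X$, the deformations
of the pair $(C,\gamma)$ have no infinitesimal automorphisms, their tangent space is
$H^0(C,\omega_C)=0$, and their obstructions lie in $H^1(C,\omega_C)\cong k$. It follows that the locus
over which $(C,\gamma)$ extends is a closed formal subscheme of $\Spf\Gamma$, defined by one element
$\psi$ of the maximal ideal.

Over this locus, the direct image of the structure sheaf of the deformed curve is flat over the base,
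and hence is a perfect complex. Its determinant extends $\OOO_X(\gamma_*C)=L$. Therefore $\psi$ divides
$\lambda$. As $\lambda$ has a non-zero linear part, $\psi$ and $\lambda$ generate the same ideal. The
assertion now follows from Lemma~\ref{lem:L}.
\end{proof}

Let $\Sigma\subset C$ be the finite set of points that $\gamma$ sends to the nodes of $E$. Away from
$\Sigma$ we have a morphism
$$
f^\circ:=\Phi\circ\gamma_R:\CCC_R\setminus\Sigma\to X .
$$
We show that its indeterminacy can be removed without lowering the order $N$.

\begin{proposition}\label{prop:resolve}
There are a motion $f:Z_N\to X$ and an $R$-morphism $Z_N\to\CCC_R$ that is an isomorphism over a dense
open subset of $\CCC_R\setminus\Sigma$, such that $f$ coincides with $f^\circ$ over this subset.
\end{proposition}
\begin{proof}
After adding enough marked sections, $\CCC_R$ gives an $R$-point of the smooth variety
$\overline M_{0,r}$ for some $r$. We extend this point to a morphism from a smooth curve $B'$, having
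$t$ as a local parameter, whose image meets $M_{0,r}$. The pull-back $\CCC\to B'$ of the universal curve
is a normal surface with general fiber $\P^1$, and its reduction modulo $t^N$ is $\CCC_R$.

Let $z\in\Sigma$. Near $z$, the morphism $\gamma_R$ takes values in $\XXX_1$, and so is given by a
morphism $P$ to $\pi^{-1}(U_1)\subset X$. Pulling back $\beta_1$, we also obtain a morphism $\beta$ to
$G$ with $\pi\beta=\pi P$. Both $X$ and $G\to\P^1$ are smooth. Hence, on an \'etale neighborhood $Y_z$ of
$z$ in $\CCC$, we can lift $P$ and $\beta$ to morphisms $\tilde P:Y_z\to X$ and $\tilde\beta:Y_z\to G$
with $\pi\tilde\beta=\pi\tilde P$. We may assume that $Y_z$ is connected and has only one point over
$\Sigma$, which we again call $z$. The rational map
$$
\phi_z:=q\tilde P+\tilde\beta:Y_z\dashrightarrow X
$$
is defined at all points over $C$ other than $z$, and by~\eqref{eq:Phi} it agrees there with $f^\circ$
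modulo $t^N$. Since $Y_z$ is a normal surface and $X$ is proper, we may shrink $Y_z$ so that $\phi_z$ is
a morphism on $Y_z\setminus\{z\}$. It then extends to the blow-up of an ideal with cosupport in
$\{z\}$, and this ideal descends to $\CCC$.

Let $S'\to\CCC$ be the minimal resolution of the blow-up of these ideals for all $z\in\Sigma$. Complete
$S'\to B'$ to a smooth projective surface $S\to B$, and let $Z$ be the fiber lying over $C$. The
morphism $f^\circ$ and the morphisms $\phi_z:Z_N\times_{\CCC}Y_z\to X$ agree away from the fibers over
$\Sigma$. By \'etale descent, they define the required morphism $f:Z_N\to X$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We begin with (1). A non-zero regular $2$-form on $X$ vanishes nowhere, so Theorem~\ref{thm:bound}
applies with $e=1$. If $q=1$, we may take $n=1$ and obtain $N\le m$, contrary to
Definition~\ref{def:motion}. Hence $q=p^\kappa$ with $\kappa\ge1$. For $h=\infty$ nothing more is
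claimed, so let $h$ be finite.

The Cartier module of $\fBr_X$ is $D:=H^2(X,W\OOO_X)$ \cite{AM}. It is free of rank $h$ over $W(k)$, the
operator $V$ is injective and topologically nilpotent on it, and $D/V^nD=H^2(X,W_n\OOO_X)$ has
length $n$. Since $V$ is nilpotent on the $h$-dimensional vector space $D/pD$, we have
$V^hD\subset pD$, and equality holds by comparing lengths. Consequently
$$
mD=V^{\kappa h}D\not\subset V^{\kappa h+1}D .
$$
Theorem~\ref{thm:bound} with $n=\kappa h+1$ now gives $N<mp^{\kappa h}=mq^h$.

\medskip
For (2), we use the notation of \S\ref{sec:twist} and \S\ref{sec:tree}, and show that the motion $f$ of
Proposition~\ref{prop:resolve} has displacement $q$. Let $O'\subset C$ be one of the copies of $O$. It
contains exactly one node of $C$, which lies over $0\in\P^1$. Consider the open subscheme of $\CCC_R$
supported on the complement of this node in $O'$. It is mapped isomorphically to
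$(\P^1\setminus\{0\})\otimes R$, because this is so modulo $t$. On this subscheme, $\gamma_R$ is
therefore given by sections
$$
P_1\in\fG(U_1\setminus\{0\}),\qquad P_2\in\fG(U_2),\qquad P_2=P_1+\tau .
$$
Let $v_i$ be the rational section of $\lie$ given by $P_i\bmod t^2$.

\begin{claim}\label{claim:pole}
The section $v_1$ has a pole at $0$.
\end{claim}
\begin{proof}
Otherwise $v_i$ is regular on $U_i$ for $i=1,2$. Then $\tau\bmod t^2$, which equals $v_2-v_1$, is a
coboundary. This contradicts Lemma~\ref{lem:cocycle}\,(i).
\end{proof}

Let $y$ be a local equation of $O$ in $X$ at the point $O\cap E$. It is a coordinate on the formal
group of $G$ over $\OOO_{\P^1,0}$. It also trivializes $\lie$ near $0$, so that $v_1$ becomes a
rational function.

\begin{claim}\label{claim:leading}
At the generic point of $O'$, we have $f^*y\equiv t^q\chi\bmod t^{q+1}$ for a non-zero rational function
$\chi$ on $O'$.
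\end{claim}
\begin{proof}
In the coordinate $y$, multiplication by $q$ is a power series $Hy^q+\cdots$ with coefficients in
$\OOO_{\P^1,0}$. The formal group over $0$ is multiplicative, so $H$ is a unit. By
Lemma~\ref{lem:cocycle}\,(iii), we have $y(\beta_1)\equiv t^qw\bmod t^{q+1}$ with $w\in\OOO_{\P^1,0}$.
From~\eqref{eq:Phi} we obtain
$$
f^*y=y(qP_1+\beta_1)\equiv t^q\,(Hv_1^q+w)\mod t^{q+1}.
$$
The function $\chi:=Hv_1^q+w$ has a pole at $0$ by Claim~\ref{claim:pole}, and so it is not zero.
\end{proof}

Let $a$ be a general point of $O'$, regarded as a point of $Z$, and let $x$ be the pull-back to $X$ of a
local parameter of $\P^1$ at $\pi(f(a))$. Then $x,y$ are regular parameters at $f(a)$, the function
$f^*x$ restricts to a local parameter of $Z$, and $f^*y$ is $t^q$ times a unit by
Claim~\ref{claim:leading}. This proves (2).

Finally, let $X$ be as in (2), and take $m=q=p$. If $h$ is finite, we obtain
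$p^h\le N(X)<p^{h+1}$, where for $h=1$ the first inequality holds by the definition of $N(X)$. If
$h=\infty$, we obtain $N(X)=\infty$. The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
If $h(X)\le10$, then $N(X)<p^{11}$ by Theorem~\ref{thm:main}\,(1). This gives the first assertion.
Now let $X$ be as in Theorem~\ref{thm:main}\,(2). If $X$ is unirational, then $h(X)=\infty$, and the
motion exists by that theorem. Conversely, if the motion exists, then $X$ is supersingular. For $p=2$,
it is unirational by~\cite{RS}. For odd $p$, an elliptic fibration with a section exists only if
$\sigma\le9$ (see~\cite[\S2]{Zou}), and Theorem~\ref{thm:Zou} applies.
\end{proof}

\begin{remark}\label{rem:ten}
For odd $p$ and $\sigma=10$, there is no elliptic fibration with a section, and
Theorem~\ref{thm:main}\,(2) does not apply. The unirationality conjecture predicts that such a surface
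carries motions of every order with some fixed displacement. This is a weaker property than
uniruledness on its face, since the curve may vary with the order, but we have not proved it either.
\end{remark}

\end{document}
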